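\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hk}{\mathrm{hk}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\mathop{\rm res}}

\title[Hurwitz numbers and character varieties]{An enumerative meaning for Family III of weighted Hurwitz numbers and a limit law for character varieties of large rank}
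\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Family III weighted double Hurwitz numbers describe the Taylor expansion at $q=1$ of the numbers of factorizations into pseudo-reflections in $\GL_d(\F_q)$. This answers a question of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin. We then apply topological recursion to the generic $\GL_d$ character varieties of the sphere with any number $k\ge3$ of regular semisimple punctures. We prove that, as $d\to\infty$, the weights on their cohomology fluctuate on the scale $d^{5/4}$ and converge to the center of mass of the integrated super-Brownian excursion. We also find the asymptotics of their Euler characteristics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In most enumerative applications of \emph{topological recursion (TR)}~\cite{EO07} and of its logarithmic version \emph{(LogTR)}~\cite{ABDKS24}, the parameter $\hbar$ records the genus of a surface that is being counted. In this paper $e^\hbar$ is the number of elements of a finite field, and the objects being counted are local systems on a punctured sphere.

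Our starting point is the paper~\cite{ABDKS26} of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin. They prove LogTR for the so-called Family III of weighted double Hurwitz numbers and derive an ELSV-type formula for a subfamily. They leave open whether any natural enumerative problem leads to these numbers~\cite[Remark~3.5]{ABDKS26}. We give such a problem. It shows that the moments of the weight filtration of a character variety form a genus expansion, and our main theorem uses this expansion to find the shape of the weight filtration in large rank.

\begin{description}
\item[Enumerative meaning of Family III (Theorem~\ref{thm:famIII})]
In the definition of double Hurwitz numbers, replace the symmetric group by $\GL_d(\F_q)$, transpositions by pseudo-reflections, and cycle types by factorization types of characteristic polynomials. The expansion of the resulting numbers at $q=1$ is given by Family III, and every member of the family arises in this way.
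\smallskip
\item[Limit law for the weights (Theorem~\ref{thm:main})]
Fix $k\ge3$, and let $\cM_d$ be the variety of rank $d$ local systems on the $k$-punctured sphere with generic regular semisimple local monodromies. The weights on $H^*(\cM_d)$ range over an interval of length of order $d^2$. We prove that their distribution has width of order $d^{5/4}$ and, after rescaling, tends to a non-Gaussian law that does not depend on $k$. It is the law of the center of mass of the integrated super-Brownian excursion (ISE). We also prove that $\chi(\cM_d)\sim C_k\,(d!)^k\,t_k^{-d}\,d^{-7/2}$.
\end{description}

\begin{remark}
The generating function in the second theorem is not a hypergeometric tau function. We write it as a Gaussian average of hypergeometric ones. The difficulty is to show that the averaging creates no new singularity in the closed disc of convergence. For this we combine an exact solution in genus zero with a positivity property that comes from geometry.
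\end{remark}

\subsection{Some background}

\subsubsection{Context of character varieties}
Hausel, Letellier, and Rodriguez-Villegas~\cite{HLRV11} expressed the $E$-polynomials of generic character varieties through the plethystic logarithm of a sum over partitions. Letellier~\cite{Let15} extended their formula to arbitrary generic classes over $\F_q$, and Mellit~\cite{Mel20} computed the Betti numbers. These three results are our geometric input. In~\cite{CDDP15} the formula of~\cite{HLRV11} is interpreted as a Gopakumar--Vafa expansion; see also~\cite{SXY26}. The analogy between Hurwitz numbers and reflection factorizations in $\GL_d(\F_q)$ was put forward, for Singer cycles, by Lewis, Reiner, and Stanton~\cite{LRS14}.

For the sphere, the terms of the sum over partitions have poles of high order at $q=1$, which cancel in the logarithm. So even the growth of $\chi(\cM_d)$ is not visible from the formula. Its values for $d\le4$ are listed in~\cite[Sec.~7.1]{KNWG24}.

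\subsubsection{Context of limit laws}
Hausel and Rodriguez-Villegas~\cite{HRV15} asked which distributions describe the cohomology of large hyperk\"ahler moduli spaces. The known limits of Betti numbers include the Gumbel law for Hilbert schemes~\cite{HRV15,GORT21}, the Airy law for noncommutative Hilbert schemes and certain toric quiver varieties~\cite{Rei05,HRV15}, and the Gaussian law for $\overline\cM_{0,n}$~\cite{CK26}. We have not found in the literature a large rank limit law for the weights of the varieties $\cM_d$.

\subsubsection{Context of two-dimensional gravity}
The moments of the center of mass of ISE were computed by Chassaing and Janson~\cite{CJ04}. Their recursion is a form of the Painlev\'e I equation, which also governs the numbers $\langle\tau_2^{3g-3}\rangle_g$~\cite{IZ92}. Another link between ISE and this equation is discussed in~\cite{Cha10}. The critical behavior that we establish was found for simple Hurwitz numbers in~\cite{Zvo05} and for topological strings on local curves in~\cite{CGMPS07}. Those models have elementary genus zero solutions, whereas ours is given by an integral equation. For TR in the presence of two-body interactions see~\cite{BEO15}.

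\subsection{Organization of the paper}
Section~\ref{sec:char} collects the facts on character varieties that we use. Section~\ref{sec:famIII} treats Family III. In Section~\ref{sec:limit} we prove the limit law, relying on two propositions whose proofs are postponed. Appendix~\ref{app:zero} contains the genus zero solution, and Appendix~\ref{app:sing} locates its dominant singularity.

\subsection{Notation}
\begin{itemize}
\item $\cS(u)=u^{-1}(e^{u/2}-e^{-u/2})$, and $[u^d]$ extracts a coefficient.
\item For a box $\square$ of a partition $\lambda$, $\hk(\square)$ is the hook length and $c(\square)$ is the content (column minus row). We put $c(\lambda)=\sum_\square c(\square)$.
\item $p_j,h_j,e_j,s_\lambda$ are the usual symmetric functions, and $\langle\cdot,\cdot\rangle$ is the Hall pairing.
\item $\varsigma_j=q^{-j/2}-q^{j/2}$. The substitution $p_j\mapsto p_j(X)/\varsigma_j$ in $f$ is denoted by $f[X/\varsigma]$, and the substitution $p_j\mapsto p_{rj}$ by $f[p_r]$.
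\item $\vartheta=t\partial_t$.
\end{itemize}

\section{Generic character varieties}\label{sec:char}

\begin{definition}
Conjugacy classes $C_1,\dots,C_k$ in $\GL_d$ are \emph{generic} if the product of all their eigenvalues is $1$, and there is no $0<d'<d$ for which one can select $d'$ eigenvalues of each class (respecting multiplicities) with total product $1$. We put $D=\sum_i\dim C_i-2d^2+2$.
\end{definition}

The genus zero Cauchy function of~\cite{HLRV11}, evaluated at $(\sqrt q,1/\sqrt q)$, is
\begin{equation}\label{eq:Omega}
\Omega=\sum_\lambda\Delta_\lambda^{2-k}\prod_{i=1}^k s_\lambda[X_i/\varsigma],
\qquad
\Delta_\lambda\coloneqq s_\lambda[1/\varsigma]=\frac{q^{-c(\lambda)/2}}{\prod_\square\varsigma_{\hk(\square)}}.
\end{equation}
Indeed, at this point the modified Macdonald polynomial equals $s_\lambda[X/\varsigma]/\Delta_\lambda$, and the hook factor of~\cite{HLRV11} equals $\Delta_\lambda^2$.

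We only need classes whose primary components are each either semisimple or regular. To an irreducible factor of the characteristic polynomial, of degree $r$ and multiplicity $\nu$, assign $(-1)^{(r-1)\nu}h_\nu[p_r]$ in the first case and $(-1)^{(r-1)\nu}e_\nu[p_r]$ in the second. Let $f_C$ be the product of these functions over all factors for the class $C$. With $\Log$ denoting the plethystic logarithm, put
\begin{equation}\label{eq:H}
\mathbb H(q)=\varsigma_1^2\,\Bigl\langle\Log\Omega,\prod_{i=1}^kf_{C_i}(X_i)\Bigr\rangle .
\end{equation}

\begin{theorem}[\cite{HLRV11,Let15,Mel20}]\label{thm:input}
Let $C_1,\dots,C_k$ be generic.
\begin{enumerate}
\item Over $\F_q$, the number of solutions of $g_1\cdots g_k=1$ with $g_i$ in the Zariski closure of $C_i$, divided by $|\mathrm{PGL}_d(\F_q)|$, is $q^{D/2}\,\mathbb H(q)$. This expression is a polynomial in $q$.
\item Over $\C$, for semisimple classes, the variety $\cM=\{g_i\in C_i:g_1\cdots g_k=1\}/\!/\GL_d$ is empty or smooth of dimension $D$. Its $E$-polynomial is $q^{D/2}\,\mathbb H(q)$, and $\mathbb H(q)=\mathbb H(1/q)$.
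\item The variety $\cM$ has no odd cohomology.
\end{enumerate}
\end{theorem}

Part (1) is Letellier's convolution formula. It is stated for intersection complexes, which are constant here because the closures of our classes are rationally smooth. Part (2) is from~\cite{HLRV11}. Part (3) follows from the formula for the Poincar\'e polynomial in~\cite{Mel20}, which for the sphere involves only even degrees.

Note that $\Log\Omega-\log\Omega$ does not depend on $p_1(X_i)$. So $\Log$ can be replaced by $\log$ in~\eqref{eq:H} whenever some $f_{C_i}$ is divisible by $p_1$. This holds in all cases below.

\section{Family III and factorizations in \texorpdfstring{$\GL_d(\F_q)$}{GL(d,q)}}\label{sec:famIII}

\begin{definition}[\cite{ABDKS24,ABDKS26}]
Let $R(z)$ be a rational function with $R(0)=1$. Put $\hat\psi(\theta)=\alpha(\cS(\hbar)e^\theta-1)$ and $\sum_j\hat y_jz^j=\cS(\hbar z\partial_z)^{-1}\log R(z)$. The \emph{Family III numbers} $h^{(g)}_\mu$, $\mu=(\mu_1,\dots,\mu_n)$, are defined by
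\begin{equation}\label{eq:famIII}
\sum_{g\ge0}\hbar^{2g-2+n}h^{(g)}_\mu=\partial_{p_{\mu_1}}\cdots\partial_{p_{\mu_n}}
\log\sum_\lambda s_\lambda(p)\,s_\lambda(\hat y/\hbar)\,e^{\sum_\square\hat\psi(\hbar c(\square))}\Big|_{p=0}.
\end{equation}
\end{definition}

Fix disjoint finite sets $I_+,I_-$ and positive integers $r_i$ for $i\in I_+\sqcup I_-$, and let
\begin{equation}\label{eq:R}
R(z)=\prod_{i\in I_+}(1+a_iz^{r_i})\prod_{i\in I_-}(1-a_iz^{r_i})^{-1}.
\end{equation}
Every $R$ has this form, already with all $r_i=1$. The numbers $h^{(g)}_\mu$ are polynomials in $\alpha$ and the $a_i$.

\begin{definition}
Let $d=\sum\mu_i=\sum r_i\nu_i$ with $\nu_i\ge0$, and let $m\ge1$. Choose over $\F_q$ a squarefree monic polynomial $\pi_\infty$ with irreducible factors of degrees $\mu_1,\dots,\mu_n$, distinct monic irreducible polynomials $\pi_i$ of degrees $r_i$, and elements $\delta_1,\dots,\delta_m\neq0,1$. Consider the factorizations
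\[
g_0\,t_1\cdots t_m\,g_\infty=1\quad\text{in }\GL_d(\F_q)
\]
such that
\begin{itemize}
\item $t_j-1$ has rank one and $\det t_j=\delta_j$;
\item $g_\infty$ has characteristic polynomial $\pi_\infty$;
\item $g_0$ has characteristic polynomial $\prod\pi_i^{\nu_i}$, and its minimal polynomial is not divisible by $\pi_i^2$ for $i\in I_+$.
\end{itemize}
Assume that the prescribed eigenvalues are generic. We denote by $N_{\mu,\nu,m}(q)$ the number of these factorizations divided by $|\mathrm{PGL}_d(\F_q)|$.
\end{definition}

By Theorem~\ref{thm:input}(1), this is a polynomial in $q$ that does not depend on the choices. In this case $D=2m(d-1)-d+2-\sum_{I_+}r_i\nu_i^2-\sum_{I_-}r_i\nu_i$.

\begin{theorem}\label{thm:famIII}
For the function~\eqref{eq:R}, all $m\ge1$, and $q=e^\hbar$ we have
\begin{equation}\label{eq:count}
q^{-D/2}N_{\mu,\nu,m}(q)=\frac{\cS(\hbar)^{2-m}}{\prod_{i=1}^n\cS(\mu_i\hbar)}\;
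\Bigl[\prod_ia_i^{\nu_i}\Bigr]\;\partial_\alpha^m\Bigl(e^{\alpha d}\sum_{g\ge0}\hbar^{2g}h^{(g)}_\mu\Bigr)\Big|_{\alpha=0}.
\end{equation}
Conversely, these identities determine all $h^{(g)}_\mu$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:input}(1) with $k=m+2$ and compute the pairing for each of the three kinds of punctures.

For $t_j$ we pair with $h_{d-1}h_1$. This amounts to substituting $X=1+\epsilon_j$ and taking the coefficient of $\epsilon_j$. We have
\[
s_\lambda[(1+\epsilon)/\varsigma]=\Delta_\lambda\bigl(1+\epsilon\,b_\lambda+O(\epsilon^2)\bigr),\qquad b_\lambda=\sum_\square q^{c(\square)};
\]
this is the case $t=1/q$ of the known value of the $(q,t)$-Kostka coefficient of $s_{(d-1,1)}$~\cite[Ch.~VI.8]{Mac95}. Modulo all $\epsilon_j^2$ we have $\prod_j(1+\epsilon_jb_\lambda)=e^{b_\lambda\sum\epsilon_j}$. So the $m$ pseudo-reflections turn $\log\Omega$ into $\partial_\gamma^mL|_{\gamma=0}$, where
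\[
L=\log\sum_\lambda s_\lambda[X/\varsigma]\,s_\lambda[Y/\varsigma]\,e^{\gamma b_\lambda}.
\]

The element $g_0$ runs over the closure of a class $C_\nu$ that is semisimple for $i\in I_+$ and regular for $i\in I_-$. By~\eqref{eq:R},
\[
\sum_\nu\prod_ia_i^{\nu_i}\,f_{C_\nu}(x_1,x_2,\dots)=\prod_jR(-x_j)^{-1}.
\]
By the Cauchy identity, pairing with this series is the specialization of $Y$ given by $\log R(z)=-\sum_jp_j(Y)(-z)^j/j$. Since $\varsigma_j=-j\hbar\,\cS(j\hbar)$, this specialization satisfies $\hat y_j/\hbar=(-1)^jp_j(Y)/\varsigma_j$. Also $\sum_\square\hat\psi(\hbar c(\square))=\alpha\cS(\hbar)b_\lambda-\alpha|\lambda|$. Hence for $\gamma=\alpha\cS(\hbar)$ and $p_j=p_j(X)/\varsigma_j$, the degree $d$ part of $L$ is $(-1)^de^{\alpha d}$ times the degree $d$ part of the logarithm in~\eqref{eq:famIII}.

For $g_\infty$ we pair with $(-1)^{d-n}p_\mu(X)$. In the variables $p_j$ this is the operator
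\[
(-1)^{d-n}\prod_i\frac{\mu_i}{\varsigma_{\mu_i}}\partial_{p_{\mu_i}}
=(-1)^d\,\hbar^{-n}\prod_i\cS(\mu_i\hbar)^{-1}\partial_{p_{\mu_i}}
\]
evaluated at $p=0$. Multiplying by $\varsigma_1^2=\hbar^2\cS(\hbar)^2$ we get~\eqref{eq:count}.

For the converse, note that $e^{\alpha d}$ times a nonzero polynomial in $\alpha$ is never constant.
\end{proof}

By~\cite[Theorem~3.6]{ABDKS26}, for generic $\alpha$ and $a_i$ the numbers $h^{(g)}_\mu$ are the expansion coefficients, in the coordinate $e^x$, of the LogTR differentials of the curve below. Generic values determine a polynomial, so we obtain the following.

\begin{corollary}
The polynomials $N_{\mu,\nu,m}(q)$ are computed, through~\eqref{eq:count}, by LogTR on the spectral curve $x=\log z-\alpha(R(z)-1)$, $y=\log R(z)$.
\end{corollary}

\begin{remark}
The ELSV-type formula of~\cite[Theorem~4.2]{ABDKS26} concerns $R=1+z^r$. In this case $g_0$ generates a field $\F_{q^r}$, so it is the linear counterpart of a permutation with all cycles of length $r$. That formula is therefore a $q$-analogue of the Johnson--Pandharipande--Tseng formula for orbifold Hurwitz numbers. The case $R=1+z$, $\mu=(d)$ is the setting of~\cite{LRS14}.
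\end{remark}

\section{Limit law for the weights}\label{sec:limit}

\subsection{Statement}
Fix $k\ge3$, and put $\kappa=k-2$ and $\beta=\kappa/2$. Let $\cM_d$ be the complex character variety for $k$ generic regular semisimple classes in $\GL_d$. Its dimension is $D=(d-1)(\kappa d-2)$. Let
\[
w_d(j)=\dim\operatorname{Gr}^W_{D+2j}H^*(\cM_d).
\]
By Theorem~\ref{thm:input} and Poincar\'e duality, $\mathbb H(q)=\sum_jw_d(j)q^j$ and $\chi(\cM_d)=\sum_jw_d(j)$. Let $W_d$ be the symmetric random variable that takes the value $j$ with probability $w_d(j)/\chi(\cM_d)$.

Let $\Xi$ be the center of mass of ISE. By~\cite{CJ04} it is a scale mixture of centered Gaussians, it has all exponential moments, and
\begin{equation}\label{eq:ISE}
\frac{\E\,\Xi^{2g}}{(2g)!}=\frac{4\sqrt\pi\;\mathsf a_g}{2^{9g/2}\,\Gamma\bigl(\frac{5g-1}2\bigr)},
\qquad
\mathsf a_g=2(5g-4)(5g-6)\,\mathsf a_{g-1}+\sum_{i=1}^{g-1}\mathsf a_i\mathsf a_{g-i},
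\end{equation}
with $\mathsf a_0=-1/2$.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are constants $t_k,\sigma_k>0$, given by~\eqref{eq:constants} below, such that as $d\to\infty$
\[
\frac{W_d}{\sigma_k\,d^{5/4}}\longrightarrow\Xi
\]
in distribution and with all moments, and
\[
\chi(\cM_d)\sim\frac{(d!)^k\;t_k^{-d}\;d^{-7/2}}{6\sqrt{2\pi}\,\sigma_k^2}.
\]
\end{theorem}

\begin{corollary}
If $j/(\sigma_kd^{5/4})\to x\ne0$, then $\sigma_kd^{5/4}\bigl(w_d(j)+w_d(j+1)\bigr)/\bigl(2\chi(\cM_d)\bigr)$ tends to the density of $\Xi$ at $x$.
\end{corollary}

\begin{proof}
By symmetry assume $x>0$. The curious Lefschetz property~\cite{Mel25} gives $w_d(j)\ge w_d(j+2)$ for $j\ge0$, so $w_d(j)+w_d(j+1)$ is non-increasing. Weakly convergent monotone densities converge at every point where the limit density is continuous, and the density of $\Xi$ is continuous away from $0$.
\end{proof}

\subsection{Moments as a genus expansion}
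For regular semisimple classes $f_{C_i}=p_1^d$. So in~\eqref{eq:Omega} we may set $p_j(X_i)=0$ for $j\ge2$, and then $s_\lambda[X/\varsigma]=(p_1/\varsigma_1)^{|\lambda|}/\prod_\square\hk(\square)$. Putting $q=e^\hbar$ and $\prod_ip_1(X_i)=t\,\cS(\hbar)^k$, we obtain
\begin{gather}
\sum_{d\ge1}\frac{\chi(\cM_d)\,t^d}{(d!)^k}\;\cS(\hbar)^{kd-2}\;\E\,e^{\hbar W_d}
=\hbar^2\log Z\eqqcolon\sum_{g\ge0}\hbar^{2g}F_g(t),\label{eq:F}\\
Z=\sum_\lambda\Bigl(\frac t{\hbar^2}\Bigr)^{|\lambda|}e^{\beta\hbar c(\lambda)}\prod_\square\frac{e^{\varphi(\hbar\,\hk(\square))}}{\hk(\square)^2},
\qquad\varphi\coloneqq\kappa\log\cS.\notag
\end{gather}
Let $\widetilde W_d$ be the sum of $W_d$ and $kd-2$ independent variables uniform on $[-\frac12,\frac12]$. Then~\eqref{eq:F} says that
\begin{equation}\label{eq:moments}
[t^d]F_g=\frac{\chi(\cM_d)}{(d!)^k}\;\frac{\E\,\widetilde W_d^{2g}}{(2g)!}.
\end{equation}
In particular, $F_0=t+\frac{\kappa(\kappa+1)}{16}t^2+\dots$ has nonnegative coefficients.

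Next we write the sum over hooks as a quadratic form, as in~\cite{NO06}. Define a linear functional $M_\lambda$ on power series in $x$ by
\[
M_\lambda(e^{ux})=\hbar^2\cS(u\hbar)\sum_\square e^{u\hbar c(\square)}+u^{-2}\bigl(\cS(u\hbar)^{-1}-1\bigr).
\]
In particular, $M_\lambda(1)=\hbar^2(|\lambda|-\frac1{24})$ and $M_\lambda(x)=\hbar^3c(\lambda)$. The standard relation between hooks and contents,
\[
\sum_\square2\cosh(u\,\hk(\square))=b(u)+b(-u)+u^2\cS(u)^2\,b(u)\,b(-u),\qquad b(u)=\sum_\square e^{uc(\square)},
\]
shows that $2\hbar^2\sum_\square\cosh(u\hbar\,\hk(\square))$ differs from $M_\lambda(e^{ux}+e^{-ux})+u^2M_\lambda(e^{ux})M_\lambda(e^{-ux})$ by a term independent of $\lambda$. Since $\varphi$ is even, linearity gives
\begin{equation}\label{eq:quadratic}
\hbar^2\sum_\square\varphi(\hbar\,\hk(\square))=M_\lambda(\varphi)+\tfrac12(M_\lambda\otimes M_\lambda)\bigl(\varphi''(x-x')\bigr)+\mathrm{const}(\hbar).
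\end{equation}

For $\psi=\sum_j\tau_jx^j/j!$ consider the specialized hypergeometric tau function
\[
Z_P(t,\psi)=\sum_\lambda\Bigl(\frac t{\hbar^2}\Bigr)^{|\lambda|}\frac{e^{M_\lambda(\psi)/\hbar^2}}{\prod_\square\hk(\square)^2}
=\exp\sum_{g\ge0}\hbar^{2g-2}P_g(t,\psi).
\]
By~\cite{OP06}, $P_g$ is the genus $g$ stationary Gromov--Witten potential of $\C P^1$, with $\tau_j$ coupled to the $j$-th descendant of a point. Write $\varphi''(x-x')=\sum J_{ij}\,x^ix'^j/(i!\,j!)$. By~\eqref{eq:quadratic}, up to a factor independent of $t$,
\begin{equation}\label{eq:Gauss}
Z=\exp\Bigl(\frac{\hbar^2}2\sum_{i,j}J_{ij}\,\partial_{\tau_i}\partial_{\tau_j}\Bigr)Z_P\,\Big|_{\psi=\beta x+\varphi}.
\end{equation}

\subsection{Topological recursion for \texorpdfstring{$Z_P$}{ZP}}
Let $x(z)=x_0+\sqrt\rho\,(z+1/z)$. For a function $f(x)$ we put $f_n=[z^n]f(x(z))$ and denote a primitive of $f$ by $\hat f$. Given $\psi$, define the power series $\rho$ and $x_0$ in $t$ by
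\begin{equation}\label{eq:string}
\rho=te^{\psi_0},\qquad x_0=\sqrt\rho\,\psi_1.
\end{equation}
Define a function $y$, and a signed measure $\mu$ on the segment $x=x_0+2\sqrt\rho\cos\theta$, $0\le\theta\le\pi$, by
\begin{equation}\label{eq:curve}
y=\frac12\sum_{n\ge1}\psi_n(z^n-z^{-n})-\log z,\qquad
\mu=Q\,\frac{d\theta}\pi,\qquad Q=1-\sum_{n\ge1}n\psi_n\cos n\theta.
\end{equation}
This is the curve of~\cite{MN07}. We regard $Q$ as a function of $x$. Then $dy=-Q\,dz/z$, and we put $e_\pm=Q(x_0\pm2\sqrt\rho)$.

Let $\omega^{(g)}_n$ be the TR differentials of this curve. We use $\omega^{(0)}_2=B=dz_1dz_2/(z_1-z_2)^2$ and the recursion kernel $\int_{1/z}^zB\big/\bigl(2(y(z)-y(1/z))\,dx(z)\bigr)$ at $z=\pm1$. Denote by $\nabla^nP_g[f^1,\dots,f^n]$ the $n$-th derivative of $P_g$ with respect to $\psi$ in the directions $f^1,\dots,f^n$.

\begin{proposition}\label{prop:P1}
We have $\nabla P_0[f'']=\int f\,d\mu-f(0)$. For all other $(g,n)$ with $n\ge1$,
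\begin{equation}\label{eq:vertex}
\nabla^nP_g[f^1,\dots,f^n]=\frac1{(2\pi i)^n}\oint\!\cdots\!\oint\omega^{(g)}_n\prod_{j=1}^n\hat f^j(x(z_j)),
\end{equation}
where the contours are distinct circles $|z_j|=\mathrm{const}>1$.
\end{proposition}

\begin{proof}
Each order in $t$ involves finitely many coefficients of $\psi$ and $f^j$, so we may take these to be polynomials. For $\psi=0$ and $2g-2+n>0$, formula~\eqref{eq:vertex} is the Norbury--Scott conjecture~\cite{NS14}, proved in~\cite{DOSS14}.

By~\eqref{eq:string}, the measure $\mu$ has mass $1$ and mean $0$, and for $|z|>1$
\begin{equation}\label{eq:potential}
y=\tfrac12\bigl(\log t+\psi(x)\bigr)-\int\log(x-x')\,d\mu(x').
\end{equation}
Vary $\psi$ in the direction $f$. The variation of $y\,dx$ at fixed $x$ has poles only at $0$ and $\infty$, and it is odd under $z\mapsto1/z$. By~\eqref{eq:potential} it differs from $\frac12f\,dx$ by a form holomorphic at $\infty$. Hence it equals
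\[
\frac12\,d\sum_{n\ge1}\hat f_n(z^n-z^{-n})=\frac1{4\pi i}\Bigl(\oint_{|z'|\gg1}+\oint_{|z'|\ll1}\Bigr)\hat f(x(z'))\,B(z,z').
\]
By the variational formula~\cite[Theorem~5.1]{EO07}, the variation of $\omega^{(g)}_n$ is the same integral of $\omega^{(g)}_{n+1}$. The two circles contribute equally, since $\omega^{(g)}_{n+1}$ is odd in $z'$. So the derivative of the right hand side of~\eqref{eq:vertex} for $(g,n)$ is the right hand side for $(g,n+1)$. For $2g-2+n>0$ it follows that the two sides have the same Taylor series at $\psi=0$.

The same rule passes from $(0,2)$ to $(0,3)$, and by~\eqref{eq:potential} from $(0,1)$ to $(0,2)$. In genus zero the derivative in the direction $f=1$ is $\vartheta$, and both sides vanish at $t=0$. This gives the case $(0,2)$ and then the case $(0,1)$.
\end{proof}

Put $\gamma_{g,n}=\langle\tau_0^n\tau_2^{3g-3+n}\rangle_g/(3g-3+n)!$, in Witten's notation for intersection numbers.

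\begin{lemma}\label{lem:poles}
For $2g-2+n>0$, the differential $\omega^{(g)}_n$ is a polynomial in $e_+^{-1}$, $e_-^{-1}$, and the higher Taylor coefficients of $y$ at $z=\pm1$. Its degree in $e_+^{-1}$ is at most $5g-5+2n$, and the term of this degree is
\[
\gamma_{g,n}\;c_1^{2g-2+n}\,c_2^{3g-3+n}\;e_+^{-(5g-5+2n)}\prod_{j=1}^n\omega_+(z_j).
\]
Here $\omega_+$ is a multiple of $dz/(z-1)^2$, and $c_1,c_2,\omega_+$ do not depend on $(g,n)$.
\end{lemma}

\begin{proof}
Eynard's formula~\cite{Eyn14,DOSS14} writes $\omega^{(g)}_n$ as a finite sum over stable graphs with vertices colored by $\pm$. The factors of edges and legs depend only on $x$ and $B$. A vertex of genus $h$ and valence $l$ carries a sum of terms
\[
\frac1{p!}\langle\tau_{a_1}\cdots\tau_{a_l}\tau_{b_1}\cdots\tau_{b_p}\rangle_h\,
\Bigl(\frac{c^\pm_1}{e_\pm}\Bigr)^{2h-2+l}\prod_{j=1}^p\frac{c^\pm_{b_j}}{e_\pm},\qquad b_j\ge2.
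\]
Here $c_1^\pm$ depends only on $x$, and for $b\ge2$ the number $c_b^\pm$ is proportional to the coefficient of order $2b-1$ of $y$ in the local coordinate $\sqrt{x-x(\pm1)}$. By dimension, $p\le3h-3+l$. So the pole has order at most $5h-5+2l$, with equality only if all $a_i=0$ and all $b_j=2$. For a graph with $E$ edges,
\begin{equation}\label{eq:power}
\sum_v(5h_v-5+2l_v)=5g-5+2n-E,
\end{equation}
and every summand is positive. Hence only the one-vertex graph of color $+$ without edges contributes to the top degree.
\end{proof}

\subsection{Graph sums and genus zero}
From now on $\psi\in\C[[x,t]]$ is the unique solution of
\begin{equation}\label{eq:fixed}
\psi(x)=\beta x+\varphi(x)+\nabla P_0(\psi)[\varphi''(x-\cdot)]=\beta x+\int\varphi(x-x')\,d\mu(x').
\end{equation}
It exists and is unique because $P_0=O(t)$. Let $A$ be the operator $(Af)(x)=\nabla^2P_0(\psi)[\varphi''(x-\cdot),f]$.

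\begin{lemma}\label{lem:graphs}
We have $\vartheta^2F_0=\nabla^2P_0[1,(1-A)^{-1}1]$. For $n\ge3$, the series $\vartheta^nF_g$ is a sum over the connected stable graphs of genus $g$ with $n$ legs, weighted by the inverse orders of their automorphism groups. A vertex of genus $h$ and valence $l$ carries $\nabla^lP_h(\psi)$, a leg carries $(1-A)^{-1}1$, and an edge carries the kernel $(1-A)^{-1}\varphi''(x-x')$.
\end{lemma}

\begin{proof}
By Wick's formula, the logarithm of~\eqref{eq:Gauss} is a sum over all connected graphs with vertices $\nabla^lP_h(\beta x+\varphi)$ and edges $\varphi''(x-x')$. The sum is finite in each order in $\hbar$ and $t$, since $P_0=O(t)$ and $[t^d]P_h$ depends on finitely many $\tau_j$. For $n\ge2$ the operator $\vartheta^n$ acts as $\partial_{\tau_0}^n$, so it attaches $n$ legs carrying the function $1$. Summing over the genus zero trees without legs that hang on the graph moves the argument of each remaining vertex to the solution of~\eqref{eq:fixed}. Summing then over the chains of two-valent genus zero vertices gives the factors $(1-A)^{-1}$.
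\end{proof}

In the variable $\xi=(x-x_0)/\sqrt\rho=2\cos\theta$, the operator $A$ depends only on $\rho$. Indeed, by Proposition~\ref{prop:P1},
\[
\nabla^2P_0[f^1,f^2]=\sum_{n\ge1}n\hat f^1_n\hat f^2_n=\rho\iint\Gamma(\xi,\xi')f^1(\xi)f^2(\xi')\,d\xi\,d\xi',
\]
where
\[
\Gamma(\xi,\xi')=\frac1{\pi^2}\sum_{n\ge1}\frac{\sin n\theta\,\sin n\theta'}n
=\frac1{2\pi^2}\log\left|\frac{\sin\frac{\theta+\theta'}2}{\sin\frac{\theta-\theta'}2}\right|.
\]
This kernel is a probability density on $[-2,2]^2$, and its marginals are the semicircle density $\sqrt{4-\xi^2}/2\pi$. We write $\Gamma f$ for the corresponding integral operator. Then $A=A_\rho$ is given by
\begin{equation}\label{eq:A}
(A_\rho f)(\xi)=\rho\int_{-2}^2\varphi''\bigl(\sqrt\rho\,(\xi-\xi')\bigr)\,(\Gamma f)(\xi')\,d\xi'.
\end{equation}
The function $\varphi''$ is even and holomorphic for $|x|<2\pi$. So $A_\rho$ is a holomorphic family of operators on $C[-2,2]$ for $|\rho|<\pi^2/4$. Put $f_\rho=(1-A_\rho)^{-1}1$ and
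\begin{gather*}
\eta(\rho)=\frac1\pi\int_0^\pi f_\rho(2\cos\theta)\,d\theta,\qquad
G(x,\rho)=\sqrt\rho\;(\Gamma f_\rho)(x/\sqrt\rho),\\
\Psi(\rho)=\beta^2\rho\,\eta^4,\qquad
T(\rho)=\rho\,\exp\int_0^\rho\Bigl(\frac{\eta^{-2}-1}\rho-\beta^2\eta^2\Bigr)d\rho.
\end{gather*}
Note that $d\log T/d\log\rho=\eta^{-2}(1-\Psi)$.

\begin{proposition}\label{prop:zero}
For the solution of~\eqref{eq:fixed} we have $t=T(\rho)$, and the density of $\mu$ in the variable $x-x_0$ is $\eta^{-2}\partial_\rho G+\beta\,\partial_xG$. Moreover,
\begin{equation}\label{eq:zero}
e_\pm=\eta^{-1}\mp\beta\sqrt\rho\;\eta,\qquad\beta^2\,\vartheta^3F_0=\frac\Psi{1-\Psi}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:sing}
There is a compact convex set $\cD\subset\{|\rho|\le9/4\}$, containing $0$ in its interior, on which $1-A_\rho$ is invertible and $\eta\ne0$, with the following properties.
\begin{enumerate}
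\item The equation $\Psi=1$ has a positive root in the interior of $\cD$. The smallest such root $\rho_c$ is simple.
\item Let $t_c=T(\rho_c)$. The inverse function $\rho(t)$ of $T$ extends holomorphically to a neighborhood of $\{|t|\le t_c\}\setminus\{t_c\}$. It takes values in the interior of $\cD$ there, and $\Psi(\rho(t))\ne1$.
\end{enumerate}
\end{proposition}

We prove these propositions in Appendices~\ref{app:zero} and~\ref{app:sing}. The constants of Theorem~\ref{thm:main} are
\begin{equation}\label{eq:constants}
t_k=t_c,\qquad\sigma_k^2=\tfrac16\,\beta^2\,\eta(\rho_c)\sqrt{\rho_c\,\Psi'(\rho_c)}.
\end{equation}

\begin{remark}
For $k=3$ we have $\eta=1+\rho/12-\rho^2/180+\dots$. Expanding~\eqref{eq:zero} to the fourth order gives $\chi(\cM_d)=1,1,8,226$ for $d=1,2,3,4$, in agreement with~\cite{KNWG24}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $4\sqrt{|\rho|}\le6<2\pi$ on $\cD$, the legs and edges of Lemma~\ref{lem:graphs} are holomorphic for $\rho\in\cD$ and for $\xi,\xi'$ in a fixed ellipse around $[-2,2]$. By Proposition~\ref{prop:zero} and formula~\eqref{eq:Gamma} below, $Q$ is holomorphic in $\sqrt\rho$ and $\xi$ on the same set. By~\eqref{eq:vertex} and Lemma~\ref{lem:poles}, each graph therefore contributes a polynomial in $e_+^{-1}$ and $e_-^{-1}$ whose coefficients are holomorphic in $\sqrt\rho$ for $\rho\in\cD\setminus\{0\}$. We have $e_+e_-=\eta^{-2}(1-\Psi)$. So Proposition~\ref{prop:sing} shows that $t_c$ is the only possible singularity of $\vartheta^nF_g$ in the disc $|t|\le t_c$.

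Put $\delta=1-t/t_c$. The point $\rho_c$ is a simple critical point of $T$, so $\sqrt\delta$ is a local coordinate there. The function $e_+$ has a simple zero at $\rho_c$, while $e_-(\rho_c)\ne0$. Integrating $d\log T/d\log\rho=\eta^{-2}(1-\Psi)$ gives $1-\Psi\sim\eta(\rho_c)\sqrt{2\rho_c\Psi'(\rho_c)\,\delta}$. By~\eqref{eq:zero},
\begin{equation}\label{eq:K}
\vartheta^3F_0\sim\frac{\delta^{-1/2}}{8K},\qquad\vartheta^4F_0\sim\frac{\delta^{-3/2}}{16K},\qquad
K\coloneqq\tfrac18\,\beta^2\eta(\rho_c)\sqrt{2\rho_c\Psi'(\rho_c)}.
\end{equation}

Now apply~\eqref{eq:power} to the graphs of Lemma~\ref{lem:graphs}. A graph with $E$ edges has a pole of order at most $5g-5+2n-E$ in $\sqrt\delta$. So the leading term comes from the graph without edges, and by Lemma~\ref{lem:poles}
\[
\vartheta^nF_g=\bigl(\gamma_{g,n}\,c_1^{2g-2+n}c_2^{3g-3+n}c_3^n+O(\sqrt\delta)\bigr)\,e_+^{-(5g-5+2n)}.
\]
Here $c_3$ is the pairing of $\omega_+$ with a leg, and all $c_i$ are evaluated at $\rho_c$. They are nonzero by the case $(0,4)$ of~\eqref{eq:K}. The leading term thus has the form $\gamma_{g,n}K_1^{g-1}K_2^n\,\delta^{-(5g-5+2n)/2}$. Since $\gamma_{0,3}=\gamma_{0,4}=1$, comparison with~\eqref{eq:K} gives $K_2=1/2$ and $K_1=K$. We take $n=3$ and apply the transfer theorem~\cite[Ch.~VI]{FS09}:
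\begin{equation}\label{eq:asymp}
d^3\,[t^d]F_g\sim\frac{\gamma_{g,3}\,K^{g-1}}{8\,\Gamma\bigl(\frac{5g+1}2\bigr)}\;t_c^{-d}\,d^{(5g-1)/2}.
\end{equation}
We have $\sigma_k^2=2^{9/2}K/24$, so the case $g=0$ is the stated asymptotics of $\chi(\cM_d)$.

It remains to identify $\gamma_{g,3}$. In the Witten--Kontsevich potential set $t_2=1$, and set all other times except $t_0$ to zero. By~\cite{Kon92,IZ92}, its second $t_0$-derivative $u$ satisfies
\[
u=1+\sum_{g\ge0}\hbar^{2g}\gamma_{g,2}\,(1-2t_0)^{(1-5g)/2},\qquad u=t_0+\frac{u^2}2+\frac{\hbar^2u''}{12},
\]
where $\gamma_{0,2}\coloneqq-1$. Comparing coefficients we find
\[
2\gamma_{g,2}=\tfrac16(5g-4)(5g-6)\,\gamma_{g-1,2}+\sum_{i=1}^{g-1}\gamma_{i,2}\,\gamma_{g-i,2}.
\]
Hence $\gamma_{g,2}=2\mathsf a_g/24^g$, and one more derivative gives $\gamma_{g,3}=(5g-1)\gamma_{g,2}$. Now~\eqref{eq:moments}, \eqref{eq:asymp}, and~\eqref{eq:ISE} yield
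\[
\frac{\E\,\widetilde W_d^{2g}}{(2g)!}\sim\frac{4\sqrt\pi\,\mathsf a_g}{\Gamma\bigl(\frac{5g-1}2\bigr)}\Bigl(\frac K{24}\Bigr)^gd^{5g/2}
=\bigl(\sigma_kd^{5/4}\bigr)^{2g}\,\frac{\E\,\Xi^{2g}}{(2g)!}.
\]
Since $|\widetilde W_d-W_d|\le kd=o(d^{5/4})$, the same holds for $W_d$. The odd moments vanish, and $\Xi$ is determined by its moments. This proves the theorem.\qed

\appendix

\section{Closed formulas in genus zero}\label{app:zero}

Here we prove Proposition~\ref{prop:zero}. Let $\rho>0$ be small. For a density $\nu$ on a segment of length $4\sqrt\rho$, and for $x$ in that segment, put
\[
(\cK\nu)(x)=\int\bigl(2\log|x-x'|-\varphi(x-x')\bigr)\nu(x')\,dx'.
\]
The kernel depends only on $x-x'$. Following an idea of M.~G.~Krein, we produce all the solutions that we need by differentiating a single one with respect to $x$ and to the length of the segment.

\subsection{Two boundary identities}

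\begin{lemma}\label{lem:edge}
Let $\nu=N(x)/\bigl(\pi\sqrt{4\rho-x^2}\bigr)$ with $N$ holomorphic near $[-2\sqrt\rho,2\sqrt\rho]$, and let $N_\pm=N(\pm2\sqrt\rho)$. Then
\begin{align}
\int\nu\,(\cK\nu)'\,dx&=\frac{N_-^2-N_+^2}{4\sqrt\rho},\label{eq:edge1}\\
\int x\,\nu\,(\cK\nu)'\,dx&=\Bigl(\int\nu\Bigr)^2-\frac{N_+^2+N_-^2}2-\frac12\iint(x-x')\,\varphi'(x-x')\,\nu(x)\nu(x').\label{eq:edge2}
\end{align}
\end{lemma}

\begin{proof}
Near the segment, $C(x)=\int\nu(x')\,dx'/(x-x')$ equals $N/\sqrt{x^2-4\rho}+w$, where $w$ is holomorphic and coincides on the segment with the principal value of the integral. Integrate $C^2$ and $xC^2$ around the segment, and compare with the residues at infinity. This gives
\[
\frac{N_+^2-N_-^2}{4\sqrt\rho}+\int2w\,\nu=0,\qquad\frac{N_+^2+N_-^2}2+\int2xw\,\nu=\Bigl(\int\nu\Bigr)^2.
\]
It remains to substitute $(\cK\nu)'=2w-\varphi'*\nu$ and to use that $\varphi'$ is odd.
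\end{proof}

\subsection{Proof of Proposition~\ref{prop:zero}}
For $f(2\cos\theta)=f_0+2\sum_{n\ge1}f_n\cos n\theta$ we have
\begin{equation}\label{eq:Gamma}
(\Gamma f)(2\cos\theta)=\frac1\pi\sum_{n\ge1}\frac{f_{n-1}-f_{n+1}}n\sin n\theta,
\qquad
\partial_\xi^2\int2\log|\xi-\xi'|\,(\Gamma f)(\xi')\,d\xi'=f(\xi).
\end{equation}
The function $f_\rho$ is even. By the first formula, $G$ is $\sqrt{4\rho-x^2}/2\pi$ times an even holomorphic function that equals $\eta$ at the endpoints. By the second, $(\cK G)''=f_\rho-A_\rho f_\rho=1$, so $\cK G=x^2/2+\mathrm{const}(\rho)$. As $G$ vanishes at the endpoints, we may differentiate under the integral sign:
\[
\cK(\partial_xG)=x,\qquad\cK(\partial_\rho G)=\mathrm{const}(\rho).
\]

Let $U(\rho)=\int G\,dx$. In the notation of Lemma~\ref{lem:edge}, the density $\partial_\rho G$ has mass $U'$ and $N_\pm=\eta$. The density $\partial_xG$ has mass $0$, first moment $-U$, and $N_\pm=\mp\sqrt\rho\,\eta$. Applying~\eqref{eq:edge1} to their sum we get
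\[
U'=\eta^2.
\]

So $\nu_0=\eta^{-2}\partial_\rho G$ is even, has mass $1$, and has $N_\pm=\eta^{-1}$. Denote the constant $\cK\nu_0$ by $\Lambda(\rho)$. Write the equation $\cK\nu_0=\Lambda$ in the variable $\xi$, apply $\rho\,\partial_\rho$, and integrate against $\nu_0$. The variation of the measure drops out, because the kernel is symmetric and the mass is fixed. We obtain
\[
\rho\,\Lambda'=1-\frac12\iint(x-x')\,\varphi'(x-x')\,\nu_0(x)\nu_0(x')=\eta^{-2},
\]
where the second equality is~\eqref{eq:edge2} for $\nu_0$. As $\rho\to0$, the rescaled measure $\nu_0$ tends to the arcsine law, so $\Lambda=\log\rho+o(1)$. Therefore $\Lambda-\beta^2U=\log T(\rho)$.

Let $\mu$ be the measure with density $\nu_0+\beta\,\partial_xG$, translated by $x_0=\beta U$. It has mass $1$ and mean $0$, and
\[
\cK\mu=\Lambda+\beta(x-x_0)=\log T(\rho)+\beta x.
\]
Put $t=T(\rho)$ and $\psi=\beta x+\varphi*\mu$. Then $\int2\log|x-x'|\,d\mu(x')=\log t+\psi(x)$ on the support of $\mu$. The Fourier expansion of this identity in $\theta$ shows that $\mu$ is given by~\eqref{eq:curve} and that $\rho=te^{\psi_0}$. The vanishing of the mean is the equation $x_0=\sqrt\rho\,\psi_1$. The moments of $\mu$ are holomorphic in $\rho$, hence in $t$. So $\psi$ is the solution of~\eqref{eq:fixed}.

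The values $e_\pm$ are read off from the values $N_\pm$ above. Finally, $\vartheta^2F_0=U$ by Lemma~\ref{lem:graphs}, and $\vartheta\rho=\rho\eta^2/(1-\Psi)$. Hence $\vartheta^3F_0=\rho\eta^4/(1-\Psi)$.\qed

\section{The dominant singularity}\label{app:sing}

Here we prove Proposition~\ref{prop:sing}. Put $\rho_*=9/4$ if $k=3$ and $\rho_*=\beta^{-2}$ if $k\ge4$. Then $\kappa\rho_*\le9/4$ in all cases. Let
\[
\cD=\{\rho:\ |\rho|\le\rho_*,\ \re\rho\ge-1\}.
\]

\subsection{Estimates for \texorpdfstring{$\eta$}{eta}}
We have $\varphi''(x)=\frac\kappa{12}\,\ell(x^2)$, where
\[
\ell(w)=12\,\frac{1-\cS(\sqrt w)^{-2}}w=\sum_{m\ge0}\ell_m(-w)^m=1-\frac w{20}+\frac{w^2}{504}-\dots,
\qquad\ell_m=\frac{(2m+1)\,\zeta(2m+2)}{\zeta(2)\,(4\pi^2)^m}.
\]
The product $\cS(\sqrt w)^{-2}=\prod_{n\ge1}(1+w/4\pi^2n^2)^{-2}$ equals $\E\,e^{-wV}$, where $V$ is a sum of independent gamma variables and $\E V=1/12$. Hence for $\re w>-4\pi^2$
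\[
\ell(w)=\int_0^\infty e^{-wu}\,12\,\mathbb P(V>u)\,du,\qquad(w\ell(w))'=12\,\E\bigl(Ve^{-wV}\bigr).
\]
So $\ell$ is the Laplace transform of a probability measure with mean $1/20$. It follows that $|\ell(w)|\le\ell(\re w)$, that $\ell$ decreases on the real axis, and, by Jensen's inequality, that $\ell(w)\ge e^{-w/20}$ there. For $\re w\ge0$ we have $|\ell|\le1$ and $|(w\ell)'|\le1$.

\begin{lemma}\label{lem:eta}
Let $\rho\in\cD$, and put $\varepsilon=7\kappa|\rho|/60\le21/80$ and $r=\kappa|\rho|/12$.
\begin{enumerate}
\item $\|A_\rho\|\le\varepsilon$ on $C[-2,2]$, and $|\eta-1|\le\varepsilon/(1-\varepsilon)<\sin(\pi/8)$.
\item If $\re\rho\ge0$, then $|\eta'|\le\frac\kappa{12}(1-r)^{-2}$.
\item If $\rho\ge0$, then $\eta\ge1+re^{-3\rho/20}/(1-re^{-\rho/10})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi'$ have the semicircle law. By~\eqref{eq:A} and $\re\rho\ge-1$,
\[
\|A_\rho\|\le r\,\sup_\xi\E\,\ell\bigl(-(\xi-\xi')^2\bigr)=r\sum_{m\ge0}\ell_m\,\E(2-\xi')^{2m}.
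\]
The moment $\E(2-\xi')^{2m}$ is the Catalan number with index $2m+1$. So the sum begins with $1+\frac14+\frac1{12}$, and the ratio of consecutive terms is at most
\[
\frac{(4m+3)(4m+5)}{\pi^2(2m+1)(2m+4)}\le\frac4{\pi^2}.
\]
The sum is thus at most $\frac54+\frac1{12}(1-4/\pi^2)^{-1}<\frac75$. The bound on $\eta$ follows from the Neumann series, and $21/59<\sin(\pi/8)$.

(2), (3) Let $\xi_0$ have the arcsine law on $[-2,2]$, and let the pairs $(\xi_i',\xi_i)$ have density $\Gamma$, all independent. Put $X_i=\xi_{i-1}-\xi_i'$. The Neumann series reads
\[
\eta=1+\sum_{n\ge1}\E\prod_{i=1}^n\frac{\kappa\rho}{12}\,\ell(\rho X_i^2).
\]
For $\re\rho\ge0$ each factor is bounded by $r$, and its $\rho$-derivative is bounded by $\kappa/12$. This gives (2). We have $\E X_1^2=3$ and $\E X_i^2=2$ for $i\ge2$. By Jensen's inequality, for $\rho\ge0$ the $n$-th term is at least $r^ne^{-(2n+1)\rho/20}$. This gives (3).
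\end{proof}

In particular, $1-A_\rho$ is invertible and $\eta\ne0$ on $\cD$.

\subsection{Critical points of \texorpdfstring{$T$}{T}}

\begin{lemma}\label{lem:root}
The equation $\Psi=1$ has a root in $(0,\rho_*)$. The smallest such root $\rho_c$ is simple, and it is the only root in $\cD\cap\{|\rho|\le\rho_c\}$.
\end{lemma}

\begin{proof}
For $k\ge4$ we have $\Psi(\rho_*)=\eta(\rho_*)^4>1$. For $k=3$ we use Lemma~\ref{lem:eta}(3) with $r=3/16$, $e^{-27/80}>0.71$, and $e^{-9/40}>0.79$. It gives $\eta(9/4)>1.156>2/\sqrt3$, so again $\Psi(\rho_*)>1$. Thus $\rho_c$ exists. The value $\eta_c=\eta(\rho_c)=(\beta^2\rho_c)^{-1/4}$ exceeds $1$, and for $k=3$ it exceeds $2/\sqrt3$.

On $\cD\cap\{\re\rho\ge0\}$, Lemma~\ref{lem:eta}(2) gives $\rho_*|\eta'|\le48/169<1/(2\sqrt3)$ for $k=3$, and $\rho_*|\eta'|\le6/25<1/4$ for $k\ge4$. So in all cases
\begin{equation}\label{eq:contraction}
|\eta'|<\frac{\eta_c}{4\rho_c}\quad\text{on }\cD\cap\{\re\rho\ge0\}.
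\end{equation}
In particular, $\rho_c\Psi'(\rho_c)=1+4\rho_c\,\eta'(\rho_c)/\eta_c>0$.

Let $\rho\in\cD$ satisfy $|\rho|\le\rho_c$ and $\Psi(\rho)=1$. By Lemma~\ref{lem:eta}(1), $|\arg\eta(\rho)|<\pi/8$, so $\re\rho>0$. Put $a=\eta_c/\eta(\rho)$. Then $a^4=\rho/\rho_c$ and $|a|\le1$, and therefore
\[
|\eta(\rho)-\eta_c|\ge\eta_c\,|1-a|\ge\frac{\eta_c}4\,|1-a^4|=\frac{\eta_c}{4\rho_c}\,|\rho-\rho_c|.
\]
By~\eqref{eq:contraction} this forces $\rho=\rho_c$.
\end{proof}

\begin{lemma}\label{lem:wall}
If $k=3$, $\rho\in\cD$, and $\re\rho=-1$, then $|T(\rho)|>t_c$.
\end{lemma}

\begin{proof}
Put $\epsilon=\varepsilon/(1-\varepsilon)$. Everywhere on $\cD$ we have $|\eta-1|\le\epsilon$, and hence
\[
\re\eta^{-2}\ge\frac{1-2\epsilon^2}{(1+\epsilon)^2}\ge1-2\epsilon,\qquad|\eta^2-1|\le(1-\varepsilon)^{-2}-1.
\]
Integrate along the segment from $0$ to $\rho$, using $\beta^2=1/4$ and $\re\rho=-1$:
\[
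\log|T(\rho)|\ge\log|\rho|+2\log(1-\varepsilon)+\frac14-\frac{|\rho|\,\varepsilon}{4(1-\varepsilon)},\qquad\varepsilon=\frac{7|\rho|}{60}.
\]
The right hand side is concave in $|\rho|\in[1,9/4]$. It exceeds $-0.04$ at $|\rho|=1$ and is positive at $|\rho|=9/4$. So $\log|T(\rho)|>-0.04$.

On $[0,9/4]$ we have $e^{-3\rho/20}>12/17$, so Lemma~\ref{lem:eta}(3) gives $\eta\ge(1-\rho/17)^{-1}$. Hence on this interval
\[
\log T\le\log\rho-\frac{2\rho}{17}+\frac{\rho^2}{578}-\frac\rho4-\frac{\rho^2}{68}\le\log\rho-\frac{25\rho}{68}-\frac{\rho^2}{80}.
\]
The last function increases on $(0,9/4]$ and is less than $-0.07$ at $9/4$. So $\log t_c<-0.07$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sing}}
Part (1) is contained in Lemma~\ref{lem:root}. For part (2) we use the positivity of the Euler characteristics.

The function $T$ is increasing on $[0,\rho_c]$, with $T'\neq0$ before $\rho_c$. So $\rho(t)$ and $H\coloneqq\vartheta^3F_0$ continue analytically along $[0,t_c)$. By~\eqref{eq:moments} the coefficients of $H$ are nonnegative, so $H$ converges for $|t|<t_c$ by Pringsheim's theorem. Its first two coefficients are positive, so $|H(t)|<H(|t|)$ unless $t\ge0$. From~\eqref{eq:zero} and $\vartheta\rho=\rho\eta^2/(1-\Psi)$ we get
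\begin{equation}\label{eq:sqrt}
4\bigl(\vartheta\sqrt\rho\bigr)^2=H\,(1+\beta^2H).
\end{equation}

Fix $\theta\notin2\pi\mathbb Z$ and continue $\rho$ along the ray $t=\tau e^{i\theta}$. This is possible as long as $\rho$ stays in a compact subset of the interior of $\cD$ that avoids the roots of $\Psi=1$. By~\eqref{eq:sqrt}, for $0<\tau<t_c$ the value of $|\vartheta\sqrt\rho|$ at $\tau e^{i\theta}$ is strictly smaller than its value at $\tau$. Integrating in $\tau$, we see that $|\rho(\tau e^{i\theta})|\le\rho_c-\epsilon$ with some $\epsilon>0$ that depends only on $\theta$.

By Lemma~\ref{lem:root}, the compact set $\cD\cap\{|\rho|\le\rho_c-\epsilon\}$ contains no root of $\Psi=1$. The path also stays away from the line $\re\rho=-1$. For $k\ge4$ this holds because $\rho_c<1$, and for $k=3$ it follows from Lemma~\ref{lem:wall}, since $|T(\rho)|=\tau\le t_c$. So the continuation exists up to and slightly beyond $\tau=t_c$. The continuations along all rays form a holomorphic function on a star-shaped neighborhood of $\{|t|\le t_c\}\setminus\{t_c\}$, and it has the required properties.\qed

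\end{document}
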